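\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title[H\'enon mappings and Brody curves in the Julia set]{Generalized H\'enon mappings and Brody curves in the Julia set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a finite composition of generalized H\'enon mappings, with Green function $g^+$. Ahn proved that the boundary of $\{g^+\le c\}$ is foliated by injective Brody curves when $c>0$. We settle the remaining value $c=0$ for every $f$. The Julia set $J^+$ always contains a dense injective Brody curve, but the union of all its Brody curves is a null set for the equilibrium measure. The stable manifold of a saddle point is Brody exactly when no saddle point has a larger Lyapunov exponent. Along the way we prove that there are always saddle points with exponents strictly above and strictly below that of the equilibrium measure. For $c>0$, we determine all Brody maps into $\{g^+=c\}$.
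\end{abstract}
\maketitle

\section{Introduction}

Throughout the paper, $f$ is a finite composition of generalized H\'enon mappings
$$
(z,w)\mapsto(p_i(z)-a_iw,\,z),
$$
where $p_i$ is a monic polynomial of degree $d_i\geq2$ and $a_i\neq0$. It has degree $d=\prod d_i$ and Jacobian $a=\prod a_i$. Up to polynomial conjugacy, these are all the polynomial automorphisms of $\CC^2$ of positive entropy (\cite{FM}).

Let $g^+$ be the Green function of $f$ and put $K_c:=\{g^+\le c\}$ for $c\geq 0$. When $c>0$, the boundary of $K_c$ is the level set $\cL_c:=\{g^+=c\}$, which is foliated by dense copies of $\CC$ by the work of Hubbard and Oberste-Vorth (\cite{HO}; see also Favre \cite{Favre}). When $c=0$, we get the set $K^+$ of points with bounded forward orbit. Its boundary is the Julia set $J^+$, where the role of the leaves is played by stable manifolds. Ahn proved the following two theorems (for Brody curves, see Section \ref{sec:Brody}).

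\begin{theorem}[See Theorem 1.2 in \cite{Ahn1}]\label{thm:Ahn1}
If $c>0$, every leaf of $\cL_c$ is an injective Brody curve in $\PP^2$ and is dense in $\cL_c$.
\end{theorem}

\begin{theorem}[See Theorem 1.1 in \cite{Ahn2}]\label{thm:Ahn2}
If $f$ is a single generalized H\'enon mapping which is hyperbolic and has $|a|\le1$, then some leaf of $J^+$ is an injective Brody curve.
\end{theorem}

Our aim is to find out what becomes of Theorem \ref{thm:Ahn1} on the whole range $c\geq0$, with no hypothesis on $f$. We write $m$ for the equilibrium measure of $f$, a probability measure carried by $J^+$.

\begin{theorem}\label{thm:main}
For every $f$, the set $\partial K_c$ is a union of Brody curves if and only if $c>0$. More precisely:
\begin{enumerate}
\item For $m$-almost every $P$, no Brody curve contained in $K^+$ passes through $P$.
\item The set $J^+$ nevertheless contains an injective Brody curve dense in $J^+$.
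\item There is a complete holomorphic vector field $V$ on $\CC^2\setminus K^+$ whose orbits are the leaves of the sets $\cL_c$, $c>0$. On each $\cL_c$, the Fubini-Study length of $V$ is bounded and tends to $0$ at infinity. If $\gamma_P$ is the integral curve with $\gamma_P(0)=P$, the Brody maps into $\cL_c$ are exactly the maps $t\mapsto\gamma_P(bt)$ with $P\in\cL_c$ and $b\in\CC^*$. All of them are injective.
\end{enumerate}
\end{theorem}

Thus the conclusion of Theorem \ref{thm:Ahn1} fails at $c=0$ for every $f$ and almost every leaf, while the existence statement of Theorem \ref{thm:Ahn2} needs none of its hypotheses. Part (3) adds to Theorem \ref{thm:Ahn1} a bound common to all leaves and a classification.

For periodic leaves we have an exact criterion. By a \emph{saddle point} we mean a periodic point $P$, of period $k$ say, at which $Df^k$ has eigenvalues $|\lambda|>1>|\mu|$. Its exponent is $\chi(P):=k^{-1}\log|\lambda|$.

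\begin{theorem}\label{thm:saddle}
For a saddle point $P$, the following are equivalent:
\begin{enumerate}
\item some Brody curve contained in $K^+$ passes through $P$;
\item the stable manifold $W^s(P)$ is an injective Brody curve;
\item the unstable manifold $W^u(P)$ is an injective Brody curve;
\item $\chi(P)\geq\chi(Q)$ for every saddle point $Q$.
\end{enumerate}
\end{theorem}

The main difficulty is therefore to show that the exponents of the saddle points cannot all coincide. In one variable they can, as for $z^d$. We prove the following analogue of Zdunik's theorem (\cite{Zdunik1}, \cite{Zdunik2}), in which there are no exceptional maps. Here $\chi(m)$ is the positive Lyapunov exponent of $m$.

\begin{theorem}\label{thm:exponents}
Every $f$ has saddle points $P$ and $Q$ with $\chi(P)<\chi(m)<\chi(Q)$.
\end{theorem}

\begin{remark}
Cantat and Dujardin (Theorem D in \cite{CD}) proved that if some saddle point has $\chi(Q)>\chi(m)$, then the unstable multipliers of $f$ do not lie in a fixed number field, and neither do the stable ones. By Theorem \ref{thm:exponents}, their hypothesis always holds.
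\end{remark}

\begin{remark}
By Lemma \ref{lem:criterion}, the description of the Brody curves in Theorems \ref{thm:main} and \ref{thm:saddle} survives polynomial changes of coordinates. So it applies to all polynomial automorphisms of $\CC^2$ of positive entropy.
\end{remark}

The proofs rest on a number $\theta$ attached to each homoclinic point, the determinant of the velocities of the stable and unstable parametrizations. It controls the Brody property, and it also controls the multipliers of nearby periodic orbits. The second fact is essentially due to Cantat and Dujardin (\cite{CD}), who followed the one-variable arguments of Eremenko and van Strien (\cite{EvS}) and of Ji and Xie (\cite{JX}). If all exponents are equal, then $|\theta|=1$. Expanding $\theta$ along sequences of homoclinic points, we deduce that the stable or the unstable directions vary holomorphically, and the behavior of $f$ at infinity forbids this. The idea of studying these directions modulo polynomials is suggested by the templates of Tsujii and Zhang (\cite{TZ}).

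Section 2 collects known facts. Section 3 studies $K_c$ near infinity and constructs $V$. Section 4 contains the lemmas on Brody curves, and Section 5 the local computations at a saddle point. In Section 6, we prove Theorem \ref{thm:saddle} and find two saddle points with different exponents. Theorems \ref{thm:exponents} and \ref{thm:main} are proved in Sections 7 and 8.

\subsection*{Notation}
We embed $\CC^2$ in $\PP^2$ by $(z,w)\mapsto[z:w:1]$ and call $L_\infty$ the line at infinity. We put $\Delta_r=\{|t|<r\}$, $\Delta=\Delta_1$ and $\omega=dz\wedge dw$, so that $f^*\omega=a\omega$. Euclidean and Fubini-Study lengths are written $\|\cdot\|$ and $\|\cdot\|_{FS}$. The constant $C$ may change from line to line.

\section{Generalized H\'enon mappings}\label{sec:Henon}

For the facts in this paragraph, see \cite{BS}, \cite{DS} and \cite{HO}. Let $I_+=[0:1:0]$ and $I_-=[1:0:0]$. The Green functions $g^\pm=\lim d^{-n}\log^+\|f^{\pm n}\|$ are continuous and plurisubharmonic, and $g^\pm\circ f^{\pm1}=d\cdot g^\pm$. They vanish exactly on the sets $K^\pm$ of points with bounded forward, respectively backward, orbit and are pluriharmonic elsewhere. We have
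\begin{equation}\label{eq:max}
\max(g^+,g^-)=\log^+\|\cdot\|+O(1)\quad\text{on }\CC^2.
\end{equation}
The function $g^+-\log|z|$ is bounded near $I_-$, and $g^--\log|w|$ is bounded near $I_+$. Forward orbits outside $K^+$ converge to $I_-$. For $c\geq0$, the closure of $K_c$ in $\PP^2$ is $K_c\cup\{I_+\}$. The map $f^{-1}$ is linearly conjugate to a composition of generalized H\'enon mappings, so every statement about $f$ has a counterpart for $f^{-1}$.

For $P\in K^+\cap K^-$, let $W^s(P)$ be the set of $Q$ such that $\|f^n(Q)-f^n(P)\|\to0$ exponentially fast, and define $W^u(P)$ using $f^{-1}$. Suppose that $P$ is a saddle fixed point with eigenvalues $|\lambda|>1>|\mu|$, so that $\lambda\mu=a$. Then $W^s(P)\subset J^+$ and $W^u(P)\subset J^-:=\partial K^-$ are the images of injective holomorphic immersions $\psi^s,\psi^u:\CC\to\CC^2$ with
$$
\psi^s(0)=\psi^u(0)=P,\qquad f(\psi^s(t))=\psi^s(\mu t),\qquad f(\psi^u(t))=\psi^u(\lambda t).
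$$

\begin{proposition}[See \cite{BLS} and Lemma 5.1 in \cite{DL}]\label{prop:transverse}
If $g^+$ is not harmonic on a holomorphic disc $D\subset\CC^2$, then the stable manifold of every saddle point has a transverse intersection with $D$. The same holds for $g^-$ and unstable manifolds.
\end{proposition}

This applies to any disc $D$ through a point $P\in K^+$ such that $\|Df^n|_{T_PD}\|$ is unbounded. Indeed, if $g^+$ were harmonic on $D$, it would vanish there, and $\{f^n|_D\}$ would be locally bounded by \eqref{eq:max}.

Let $T^\pm=dd^cg^\pm$, normalized to have mass $1$. The equilibrium measure is $m=T^+\wedge T^-$.

\begin{proposition}[See \cite{BLS}]\label{prop:measure}
The measure $m$ is invariant, hyperbolic and Bernoulli, and it has the following properties.
\begin{enumerate}
\item For almost every $P$, the sets $W^{s/u}(P)$ are the images of injective holomorphic immersions $\psi_P^{s/u}:\CC\to\CC^2$, measurable in $P$, which send $0$ to $P$ with unit speed. Their tangent lines at $P$ are the Oseledets directions $E_P^{s/u}$.
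\item A measurable function which is constant along stable manifolds is constant almost everywhere.
\item There are families $\{D^s\}$ and $\{D^u\}$ of local stable and unstable manifolds, carrying non-zero measures $\nu^s$ and $\nu^u$, such that each $D^s$ meets each $D^u$ and
$$
\iint[f^n(D^u)\cap D^s]\,d\nu^u\,d\nu^s\le d^n m\quad\text{for all }n\geq0.
$$
Here $[\,\cdot\,]$ is the sum of the Dirac masses at the intersection points.
\end{enumerate}
\end{proposition}

Property (2) follows from the Bernoulli property, because such a function is measurable for the Pinsker $\sigma$-algebra (Theorem B in \cite{LY}). For (3), one takes the discs of a Pesin box. They define uniformly laminar currents $\int[D^s]\,d\nu^s\le T^+$ and $\int[f^n(D^u)]\,d\nu^u\le d^nT^-$, whose wedge product is their geometric intersection (Sections 4 and 8 of \cite{BLS}).

\section{Behavior of the sets $K_c$ near infinity}

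The first part of the next lemma is due to Ahn (\cite{Ahn1}). We include a short proof.

\begin{lemma}\label{lem:infinity}
Let $c\geq0$.
\begin{enumerate}
\item A holomorphic map $\Delta\to\overline{K_c}$ which takes the value $I_+$ is constant.
\item If $H$ is a polynomial automorphism of $\CC^2$, then $\overline{H(K_c)}$ does not contain $L_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta$ be a $\CC^2$-valued meromorphic germ with a pole at $0$. Then $f^n\circ\zeta$ has a pole of some order $k_n\geq1$. We claim that $(f^n\circ\zeta)(0)\neq I_+$ for some $n\geq0$. Otherwise $g^-(f^n(\zeta(t)))=-k_n\log|t|+O(1)$ for each $n$. This gives $k_n=d^{-n}k_0$, which is absurd. As $f^n(K_c)=K_{d^nc}$, the claim implies (1).

For (2), take $Q\in L_\infty$ at which none of the rational maps $f^n\circ H^{-1}$ is indeterminate. Apply the claim to the image under $H^{-1}$ of a line through $Q$. For some $n$, the point $f^n\circ H^{-1}(Q)$ lies in $L_\infty\setminus\{I_+\}$, hence outside $\overline{K_{d^nc}}$. So $Q\notin\overline{H(K_c)}$.
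\end{proof}

Define a holomorphic vector field on $\CC^2\setminus K^+$ by
$$
V=(V_1,V_2):=\left(-2\frac{\partial g^+}{\partial w},\ 2\frac{\partial g^+}{\partial z}\right),\quad\text{that is,}\quad\omega(\cdot,V)=2\partial g^+.
$$
Its flow corresponds to translation along the leaves in the normal coordinates of \cite{HO} and \cite{Favre}, but we will not need these coordinates. From $f^*\omega=a\omega$ and $g^+\circ f=d\cdot g^+$ we get
\begin{equation}\label{eq:V}
Df\cdot V=\frac ad\,V\circ f.
\end{equation}
The bounded pluriharmonic function $g^+-\log|z|$ extends across $L_\infty$ near $I_-$ as a pluriharmonic function of $(1/z,w/z)$. Hence
\begin{equation}\label{eq:Vinfinity}
V_1=O(1/|z|)\quad\text{and}\quad V_2=(1+o(1))/z\quad\text{as }(z,w)\to I_-.
\end{equation}

\begin{lemma}\label{lem:flow}
The field $V$ has no zeros, and its integral curves $\gamma_P$ are defined and injective on $\CC$.
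\end{lemma}

\begin{proof}
By \eqref{eq:Vinfinity}, there is $\epsilon>0$ with the following property. If $Q=(z_0,w_0)$ is close to $I_-$, then $\gamma_Q$ is defined for $|t|<\epsilon|z_0|$ and stays in the unit ball about $Q$. Its second coordinate satisfies $\operatorname{Re}(z_0w'(t))>0$ on this disc, so it is injective there. Now let $P\notin K^+$ and $f^n(P)=(z_n,w_n)$. By \eqref{eq:V}, we have $V(P)\neq0$ and $\gamma_P(t)=f^{-n}(\gamma_{f^n(P)}((a/d)^nt))$. So $\gamma_P$ is defined and injective for $|t|<\epsilon|d/a|^n|z_n|$ when $n$ is large. This radius tends to infinity, since $\log|z_n|=d^ng^+(P)+O(1)$.
\end{proof}

The foliation of $\cL_c$ is given by $\partial g^+=0$, so its leaves are the curves $\gamma_P(\CC)$.

\section{Brody curves}\label{sec:Brody}

\begin{definition}
A \emph{Brody map} is a non-constant holomorphic map $\zeta:\CC\to\PP^2$ with $\sup\|\zeta'\|_{FS}<\infty$. Its image is a \emph{Brody curve}. The image of an injective Brody map is an \emph{injective Brody curve}.
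\end{definition}

\begin{lemma}[See \cite{Brody} and \cite{Zalcman}]\label{lem:rescale}
If a family of holomorphic maps $\CC\to\PP^2$ admits no common bound for $\|\zeta'\|_{FS}$, then there are members $\zeta_k$ of the family, points $t_k$ and positive numbers $r_k\to0$ such that $\zeta_k(t_k+r_kt)$ converges locally uniformly to a Brody map.
\end{lemma}

If the family takes values in $K_c$, then so does the limit, by Lemma \ref{lem:infinity}(1).

\begin{lemma}\label{lem:criterion}
Let $\zeta:\CC\to K_c$ be a non-constant holomorphic map and $H$ a polynomial automorphism. Then $H\circ\zeta$ is Brody if and only if $\zeta'$ is bounded on $\zeta^{-1}(E)$ for every compact $E\subset\CC^2$. In particular, $H\circ\zeta$ is Brody if and only if $\zeta$ is.
\end{lemma}

\begin{proof}
The condition is clearly necessary. Suppose that it holds and that $H\circ\zeta$ is not Brody. Let $\kappa=\lim H\circ\zeta(t_k+r_kt)$ be given by Lemma \ref{lem:rescale}. A non-constant entire curve in $L_\infty$ is dense in $L_\infty$, so $\kappa^{-1}(\CC^2)\neq\emptyset$ by Lemma \ref{lem:infinity}(2). On this open set $\kappa'=0$, because $r_k\to0$. This is a contradiction.
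\end{proof}

\begin{lemma}\label{lem:type}
Let $\zeta:\CC\to K^+$ be a Brody map. Then $\log^+\|\zeta(t)\|\le C(1+|t|)$. If $\zeta(0)=P\in K^-$, then $\zeta(\CC)\subset W^s(P)$.
\end{lemma}

\begin{proof}
On $K^+$ we have $|z|\le C(1+|w|)$. So the second coordinate of $\zeta$ is an entire function with bounded spherical derivative. Such a function is of exponential type (Clunie and Hayman \cite{CH}), which gives the first assertion. It follows that $g^-\circ f^n\circ\zeta=d^{-n}g^-\circ\zeta\le C$ on $\Delta_{d^n}$. By \eqref{eq:max}, $\|f^n\circ\zeta\|\le C$ there. The Schwarz lemma gives $\|f^n(\zeta(t))-f^n(P)\|\le C|t|d^{-n}$ for $|t|<d^n$.
\end{proof}

\begin{lemma}\label{lem:composition}
Let $\psi:\CC\to\CC^2$ be holomorphic and let $\zeta$ be a Brody map.
\begin{enumerate}
\item If $\psi$ is injective and $\zeta(\CC)\subset\psi(\CC)$, then $\zeta=\psi\circ h$ with $h$ entire.
\item If $\zeta=\psi\circ h$ with $h$ entire, then $\psi$ is Brody. Moreover, $h$ is affine unless $\|\psi'(t)\|_{FS}\to0$ as $t\to\infty$.
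\end{enumerate}
\end{lemma}

\begin{proof}
(1) The analytic set $\{(s,t):\zeta(s)=\psi(t)\}$ projects bijectively onto the $s$-plane. So it has a component of dimension one, which is the graph of a holomorphic function $h$ on a domain $D$. The graph is closed, so $h\to\infty$ at any point of $\partial D$. By Rad\'o's theorem applied to $1/h$, such a point would be a pole of $h$, and $\psi$ would be bounded near $\infty$. Hence $D=\CC$.

(2) If $\|\psi'\|_{FS}\to0$, there is nothing to prove. Otherwise $\|\psi'\|_{FS}\geq\epsilon>0$ on an unbounded set $E$, and $h'$ is bounded on $h^{-1}(E)$. Bergweiler and Eremenko (Theorem 1 in \cite{BE}) proved that the derivative of a non-affine entire function is unbounded on the preimage of every unbounded set. So $h$ is affine, and $\psi$ is Brody.
\end{proof}

A limit of injective curves in $\CC^2$ need not be injective. The following lemma takes the place of the flow-box argument of \cite{Ahn2}. For a related study of limits of unstable manifolds, see Lyubich and Peters (\cite{LP}).

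\begin{lemma}\label{lem:injective}
If a Brody map $\zeta:\CC\to K^+$ is a locally uniform limit of injective holomorphic maps, then $\zeta(\CC)$ is an injective Brody curve.
\end{lemma}

\begin{proof}
Suppose that $\zeta(s_1)=\zeta(s_2)$ with $s_1\neq s_2$. An isolated zero of a holomorphic map $\CC^2\to\CC^2$ persists under perturbation. So $(s_1,s_2)$ is not an isolated zero of $(t_1,t_2)\mapsto\zeta(t_1)-\zeta(t_2)$. Therefore $\zeta$ parametrizes the same irreducible germ of curve at $s_1$ and at $s_2$. Thus each point of $Y=\zeta(\CC)$ carries a single such germ. Taking the injective (Puiseux) parametrizations of these germs as charts, we make $Y$ a connected Riemann surface for which $\zeta:\CC\to Y$ and the inclusion $\iota:Y\to\CC^2$ are holomorphic. This surface is neither compact nor hyperbolic, so it is $\CC$ or $\CC^*$.

If $Y=\CC$, then $\iota$ is Brody by Lemma \ref{lem:composition}(2), and we are done. If $Y=\CC^*$, then $\zeta=\iota\circ\exp\circ\,h$ with $h$ entire, and $\iota\circ\exp$ is Brody by the same lemma. By Lemma \ref{lem:type}, the coordinates of $\iota$ are Laurent polynomials. So $\iota$ has a pole at $0$ or $\infty$, contrary to Lemma \ref{lem:infinity}(1).
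\end{proof}

\section{Normal coordinates near a saddle point and pairs of analytic discs}\label{sec:local}

In this section, $P$ is a saddle fixed point and $\lambda,\mu,\psi^u,\psi^s$ are as in Section \ref{sec:Henon}. We normalize by $\omega((\psi^u)'(0),(\psi^s)'(0))=1$. For $Q=\psi^u(t)=\psi^s(s)$, put
$$
\theta(Q):=\omega\big((\psi^u)'(t),(\psi^s)'(s)\big).
$$
Since $\lambda\mu=a$, we have $\theta\circ f=\theta$. We call $Q$ a \emph{transverse homoclinic point} if $Q\neq P$ and $\theta(Q)\neq0$. Such points exist by Proposition \ref{prop:transverse}: the continuous function $g^+\circ\psi^u$ is not harmonic on $\CC$, hence not on $\CC^*$.

Put $\delta=\max(|\lambda|^{-1},|\mu|)$ and fix an integer $M$ with
\begin{equation}\label{eq:M}
\delta^M<|\mu/\lambda|.
\end{equation}
Then $M\geq3$. We call a quantity \emph{negligible} if it is $O(n^C\delta^{Mn})$ for some $C$. A negligible quantity is $o(|\mu/\lambda|^n)$.

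\subsection{Normal coordinates}
Let $L(x,y)=(\lambda x,\mu y)$. The next lemma is a version of the Poincar\'e-Dulac normal form. Resonances are allowed, and no small divisors occur.

\begin{lemma}\label{lem:normal}
There are holomorphic coordinates near $P$ in which $\psi^u(t)=(t,0)$, $\psi^s(t)=(0,t)$ and
$$
f(x,y)=(\lambda xe^{\phi_1},\mu ye^{\phi_2}),\qquad\phi_i\equiv\rho_i\mod(xy)^M,
$$
where $\rho_1,\rho_2$ are polynomials divisible by $xy$ with $\rho_i\circ L=\rho_i$.
\end{lemma}

\begin{proof}
In the chart $(x,y)\mapsto\psi^u(x)+\psi^s(y)-P$, we have $f=(\lambda xe^{\phi_1},\mu ye^{\phi_2})$ with $\phi_1(x,0)=\phi_2(0,y)=0$. Passing to coordinates $(xe^{h_1},ye^{h_2})$ replaces $\phi_i$ by $\phi_i+h_i\circ f-h_i$, written in the new coordinates. The choice
$$
h_1=\sum_{j\geq0}\phi_1(0,\mu^jy),\qquad h_2=-\sum_{j\geq1}\phi_2(\lambda^{-j}x,0)
$$
fixes the axes pointwise and makes both $\phi_i$ divisible by $xy$.

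Suppose that the statement holds modulo $(xy)^k$ for some $k\geq1$, and take $h_1,h_2$ divisible by $(xy)^k$. Modulo $(xy)^{k+1}$, the new $\phi_i$ equals $\phi_i+h_i\circ L-h_i$. As $(j,l)$ runs over the pairs with $\min(j,l)=k$, the numbers $\lambda^j\mu^l-1$ accumulate only at $-1$ and $\infty$. So finitely many of them vanish and the others are bounded away from $0$. Hence convergent series $h_i$ remove all these monomials $x^jy^l$ from $\phi_i-\rho_i$, except finitely many $L$-invariant ones, which we add to $\rho_i$.
\end{proof}

Fix $r>0$ such that this description is valid near $\overline{\Delta}_{3r}^{\,2}$. We write the iterates of $f$ in Shilnikov's cross form.

\begin{lemma}\label{lem:cross}
For large $n$, there are holomorphic functions $A_n,B_n$ on $\Delta_{2r}^2$ with
$$
f^n\big(\lambda^{-n}A_n(X,Y),\,Y\big)=\big(X,\,\mu^nB_n(X,Y)\big).
$$
Up to a uniformly negligible error, $(A_n,B_n)$ equals $\mathrm{id}+\sum_k\tau_k(n)R_k$. Here the sum is finite, the $R_k$ are polynomial maps independent of $n$, and each $\tau_k(n)$ has the form $n^b\lambda^{-in}$ with integers $b\geq0$ and $i\geq1$.
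\end{lemma}

\begin{proof}
The points $Q_j=(\lambda^{j-n}x_j,\mu^jy_j)$, $0\le j\le n$, form an orbit with $x_n=X$ and $y_0=Y$ if
$$
x_j=X\exp\Big(-\sum_{l=j}^{n-1}\phi_1(Q_l)\Big),\qquad y_j=Y\exp\Big(\sum_{l=0}^{j-1}\phi_2(Q_l)\Big).
$$
The $\phi_i$ are divisible by $xy$, and $|\lambda^{l-n}\mu^l|\le\delta^n$. So for large $n$ the right-hand sides define a self-map of the set of sequences $(x_j,y_j)$ in $\overline{\Delta}_{3r}^{\,2}$, with Lipschitz constant $O(n\delta^n)$ for the supremum norm. Its fixed point is holomorphic in $(X,Y)$ and gives $A_n=x_0$ and $B_n=y_n$.

Up to a negligible error, the fixed point is reached after $M$ iterations from the constant sequence $(X,Y)$. In these iterations we may replace $\phi_i$ by $\rho_i$, and $\exp$ by its Taylor polynomial of degree $M$, again with negligible error. By $L$-invariance, $\rho_i(Q_l)=\rho_i(\lambda^{-n}x_l,y_l)$. Also, the sums over $0\le l<j$ and over $j\le l<n$ of a polynomial in $l$ are polynomials in $j$ and $n$. By induction, each modified iterate is $(X,Y)$ plus $\lambda^{-n}$ times a polynomial in $j,n,\lambda^{-n},X,Y$. Take $j=0$ and $j=n$.
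\end{proof}

We record that a map defined by $(A(X,Y),Y)\mapsto(X,B(X,Y))$ has differential
\begin{equation}\label{eq:differential}
\frac1{A_X}\begin{pmatrix}1&-A_Y\\ B_X&A_XB_Y-A_YB_X\end{pmatrix},\quad\text{with determinant }\frac{B_Y}{A_X},
\end{equation}
where the subscripts $X,Y$ denote partial derivatives.

\begin{lemma}[Compare \cite{CD}]\label{lem:shadow}
Let $Q$ be a transverse homoclinic point. For large $n$, the map $f^n$ has a saddle fixed point $P_n$ whose eigenvalues satisfy $\lambda_n/\lambda^n\to\theta(Q)$ and $\mu_n/\mu^n\to1/\theta(Q)$.
\end{lemma}

\begin{proof}
Choose points $(x_*,0)$ and $(0,y_*)=f^k(x_*,0)$ of the orbit of $Q$ in $\Delta_r^2$. Let $b$ be the upper left entry of $Df^k(x_*,0)$. Along the $y$-axis, the Jacobian of $f$ in our coordinates is $a$. So the function $\omega(\partial_x,\partial_y)$ is $f$-invariant on this axis, hence equal to $1$. It follows that $b=\lambda^k\theta(Q)\neq0$.

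The equation $f^k(X,\mu^nB_n)=(\lambda^{-n}A_n,Y)$ converges to $f^k(X,0)=(0,Y)$, which has the non-degenerate solution $(x_*,y_*)$. So for large $n$ it has a nearby solution, which gives a fixed point of $f^{n+k}$. By \eqref{eq:differential}, the passage near $P$ has differential $\lambda^n(\operatorname{diag}(1,0)+o(1))$. Thus $Df^{n+k}$ has trace $\lambda^n(b+o(1))$ at this fixed point. Its determinant is $(\lambda\mu)^{n+k}$, and the lemma follows.
\end{proof}

\subsection{Pairs of analytic discs}
Let $U$ and $S$ be germs at $0$ of holomorphic immersions. Assume that $U$ is transverse to the $y$-axis at $U(0)=(0,y_*)$ and that $S$ is transverse to the $x$-axis at $S(0)=(x_*,0)$, where $|x_*|,|y_*|<r$. Their images are graphs $y=u(x)$ and $x=v(y)$. Along these graphs, write
$$
U'=c_Ue^{\alpha(x)}\big(\partial_x+u'(x)\partial_y\big),\qquad\omega(\cdot,S')=c_Se^{\beta(y)}\big(dx-v'(y)dy\big),
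$$
with non-zero constants $c_U,c_S$ and $\alpha(0)=\beta(0)=0$. Let $u_1,v_1,\alpha_1,\beta_1$ be the derivatives of $u,v,\alpha,\beta$ at $0$.

\begin{lemma}\label{lem:discs}
For large $n$, there are $t_n,s_n\to0$ such that $f^n(U(t_n))=S(s_n)$ and
$$
\omega\big((f^n\circ U)'(t_n),S'(s_n)\big)=c_Uc_S\lambda^ne^{F_n},\qquad F_n\to0.
$$
Moreover, for fixed $U$ and $S$, as $n\to\infty$,
\begin{align}
F_n&=\sum_{i,j\geq0,\ 0<i+j<M}c_{ij}(n)\,(\lambda^{-i}\mu^{j})^n+o(|\mu/\lambda|^n),\label{eq:F0}\\
F_n&=\Pi_n^U(x_*)+\mu^n(\beta_1y_*+o(1)),\label{eq:F1}\\
F_n&=\Pi_n^S(y_*)+\lambda^{-n}(\alpha_1x_*+o(1)),\label{eq:F2}\\
F_n&=\Pi_n^U(x_*)+\widetilde\Pi_n^S(y_*)+(\mu/\lambda)^n(\alpha_1y_*v_1+\beta_1x_*u_1-u_1v_1+o(1)).\label{eq:F3}
\end{align}
Here the $c_{ij}$ are polynomials. The polynomial $\Pi_n^U$ depends only on $n$ and $U$, and the polynomials $\Pi_n^S,\widetilde\Pi_n^S$ depend only on $n$ and $S$. These three have degree at most a constant $D$ independent of $n$, $U$ and $S$.
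\end{lemma}

\begin{proof}
Let $(A,B)$ be a holomorphic map close to the identity on $\Delta_{2r}^2$, and let $\xi,\eta$ be small. The system
\begin{equation}\label{eq:system}
X=v(\eta B(X,Y)),\qquad Y=u(\xi A(X,Y))
\end{equation}
has a unique solution near $(x_*,y_*)$. At this solution, with $u'=u'(\xi A)$ and $v'=v'(\eta B)$, put
\begin{align*}
\cF={}&\alpha(\xi A)+\beta(\eta B)-\log A_X\\
&+\log\big[(1-\xi A_Yu')(1-\eta B_Xv')-\xi\eta A_XB_Yu'v'\big].
\end{align*}
For $(A,B,\xi,\eta)=(A_n,B_n,\lambda^{-n},\mu^n)$, the system says that $f^n$ sends the point $(\xi A,Y)$ of $U$ to the point $(X,\eta B)$ of $S$. Formula \eqref{eq:differential}, applied to $(\xi A,\eta B)$, then gives the first assertion with $F_n=\cF$.

The quantity $\cF$ is a Lipschitz function of $(A,B)$. So, with negligible error, we may take $(A,B)=\mathrm{id}+\sum\tau_kR_k$ with $\tau=\tau(n)$. Regard $\xi,\eta,\tau$ as independent variables. Then $\cF$ is holomorphic near the origin and vanishes there. If $T$ is its Taylor polynomial of degree $M-1$, we obtain
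$$
F_n=T(\lambda^{-n},\mu^n,\tau(n))+o(|\mu/\lambda|^n).
$$
This gives \eqref{eq:F0}.

When $\eta=0$, we have $X=x_*$, and $\cF$ depends on $S$ only through $x_*$. Solving the second equation of \eqref{eq:system} in power series, we see that the coefficients of $T(\xi,0,\tau)$ are fixed polynomials in $x_*$ and in the Taylor coefficients of $u$ and $\alpha$. In the same way, those of $T(0,\eta,\tau)$ are fixed polynomials in $y_*$ and in the Taylor coefficients of $v$ and $\beta$. So we can define
$$
\Pi_n^U(x_*)=T(\lambda^{-n},0,\tau(n)),\qquad\Pi_n^S(y_*)=T(0,\mu^n,\tau(n)),
$$
and $\widetilde\Pi_n^S(y_*)=\Pi_n^S(y_*)-T(0,0,\tau(n))$. The polynomials
$$
T-T|_{\eta=0},\qquad T-T|_{\xi=0},\qquad T-T|_{\eta=0}-T|_{\xi=0}+T|_{\xi=\eta=0}
$$
are divisible by $\eta$, $\xi$ and $\xi\eta$ respectively. It remains to find the coefficients of these three monomials in $T$. At $\tau=0$, we have
$$
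\cF=\alpha(\xi X)+\beta(\eta Y)+\log(1-\xi\eta u'v'),
$$
with $X=x_*+v_1y_*\eta$ and $Y=y_*+u_1x_*\xi$ up to terms of second order. The coefficients are therefore $\beta_1y_*$, $\alpha_1x_*$ and $\alpha_1y_*v_1+\beta_1x_*u_1-u_1v_1$.
\end{proof}

\section{Stable manifolds of saddle points}

\subsection{Proof of Theorem \ref{thm:saddle}}
We may replace $f$ by an iterate, and so assume that the saddle points under consideration are fixed. By Lemmas \ref{lem:type} and \ref{lem:composition}, each of (1) and (2) is equivalent to $\psi^s$ being Brody. The exponent of $P$ for $f^{-1}$ is $\chi(P)-\log|a|$, so (4) is the same condition for $f$ and for $f^{-1}$. Hence it is enough to show that $\psi^s$ is Brody if and only if (4) holds.

Suppose that $\psi^s$ is Brody. Let $Q$ be another saddle point, with unstable eigenvalue $\lambda_Q$ and parametrization $\psi_Q^u$. Proposition \ref{prop:transverse} gives a transverse intersection $\psi_Q^u(t)=\psi^s(s)$. The points $\psi_Q^u(\lambda_Q^{-n}t)=\psi^s(\mu^{-n}s)$ converge to $Q$, and
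$$
\omega\big((\psi_Q^u)'(\lambda_Q^{-n}t),(\psi^s)'(\mu^{-n}s)\big)=(\lambda_Q/\lambda)^n\,\omega\big((\psi_Q^u)'(t),(\psi^s)'(s)\big).
$$
The left-hand side is bounded, so $|\lambda_Q|\le|\lambda|$.

Conversely, suppose that (4) holds. By Lemma \ref{lem:shadow}, $|\theta|\le1$ on $W^s(P)\cap W^u(P)$. If $\psi^s$ is not Brody, Lemma \ref{lem:rescale} gives a non-constant limit $\zeta=\lim\psi^s(t_k+r_kt)$ with values in $K^+$. The function $g^-\circ\zeta$ is non-negative, and it is unbounded by \eqref{eq:max}, so it is not harmonic. Since it is continuous, it fails to be harmonic near some point where $\zeta'\neq0$. By Proposition \ref{prop:transverse}, there are $t,s$ with $\psi^u(t)=\zeta(s)$ and $b:=\omega((\psi^u)'(t),\zeta'(s))\neq0$. This intersection persists, and it gives points $Q_k\in W^s(P)\cap W^u(P)$ with $r_k\theta(Q_k)\to b$. As $r_k\to0$, this contradicts $|\theta|\le1$. \qed

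\subsection{Saddle points with different exponents}
The next lemma is the step that distinguishes H\'enon mappings from maps such as the linear automorphisms of tori.

\begin{lemma}\label{lem:noN}
Let $P$ be a saddle fixed point. There is no holomorphic map $N:\CC\to\CC^2$ with $N(0)\neq0$ and
\begin{equation}\label{eq:N}
Df(\psi^u(t))\,N(t)=\mu N(\lambda t)
\end{equation}
which is bounded on the set of $t$ such that $\psi^u(t)$ is a transverse homoclinic point.
\end{lemma}

\begin{proof}
Suppose that $N$ exists. Put $G=g^+\circ\psi^u$ and $Z=\{G=0\}$, so that $G(\lambda t)=d\cdot G(t)$ and $\lambda Z=Z$. The function $G$ is not harmonic near any point of $\partial Z$. By Proposition \ref{prop:transverse}, $N$ is bounded on $\partial Z$, and we may assume that $\|N\|\le1$ there.

The entries of $Df$ have degree at most $d-1$. So \eqref{eq:max} gives $\|Df\|\le Ce^{(d-1)g^+}$ on $K^-$. Iterating \eqref{eq:N}, we get $\|N(\lambda^nt)\|\le C^{n+1}e^{d^nG(t)}$ for $|t|\le1$. Hence
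\begin{equation}\label{eq:apriori}
\log\|N(t)\|\le G(t)+C\log(2+|t|)\quad\text{on }\CC.
\end{equation}
Let $h=\max(0,\log\|N\|-G)$ outside $Z$ and $h=0$ on $Z$. This function is continuous and subharmonic, and $h\le C\log(2+|t|)$. The compact set $Z\cap\overline\Delta$ is not polar, because $G$ is continuous, harmonic outside $Z$, and not harmonic on $\Delta$. Let $g_Z$ be the Green function of this compact set with pole at infinity. Each function $h(\lambda^nt)$ vanishes on $Z$ and is at most $C\log^+|t|+O(1)$, so it is at most $Cg_Z(t)$. Taking $|t|\le1$ and all $n$, we see that $h$ is bounded. Thus $h=0$, that is,
$$
\|N\|\le e^G\quad\text{outside }Z.
$$

Fix $t\notin Z$ and put $Q_n=f^n(\psi^u(t))$. Then $Q_n\to I_-$, and $\|V(Q_n)\|=O(e^{-d^nG(t)})$ by \eqref{eq:Vinfinity}. From \eqref{eq:V} and \eqref{eq:N},
$$
\omega(N(t),V(Q_0))=(\mu/d)^n\,\omega(N(\lambda^nt),V(Q_n))=O(|\mu/d|^n).
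$$
So $N(t)=bV(Q_0)$ for some $b\in\CC$, and then $N(\lambda^nt)=b(\lambda/d)^nV(Q_n)$. Consequently
$$
\limsup_{n\to\infty}d^{-n}\log\|N(\lambda^nt)\|\le-G(t).
$$
By \eqref{eq:apriori}, this also holds for $t\in Z$, and the functions $d^{-n}\log\|N(\lambda^nt)\|$ are uniformly bounded above on $\overline\Delta$. They are subharmonic, so Fatou's lemma gives
$$
0=\lim_{n\to\infty}d^{-n}\log\|N(0)\|\le-\frac1{2\pi}\int_0^{2\pi}G(e^{i\vartheta})\,d\vartheta.
$$
Then $G=0$ on $\Delta$, which is false.
\end{proof}

\begin{proposition}\label{prop:two}
The saddle points of $f$ do not all have the same exponent.
\end{proposition}

\begin{proof}
Suppose that they do. Then the same is true for every iterate of $f$. For any saddle fixed point $P$ of an iterate, $\psi^s$ and $\psi^u$ are Brody by Theorem \ref{thm:saddle}, and $|\theta|=1$ at all transverse homoclinic points by Lemma \ref{lem:shadow}. We replace $f$ by this iterate.

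In the coordinates of Section \ref{sec:local}, let $\cX$ be the set of $x_*\in\Delta_r$ such that $(x_*,0)$ is a transverse homoclinic point. Define $\cY$ in the same way on the other axis. Both sets omit $0$ and accumulate at $0$. Each $x_*\in\cX$ determines a germ $S=\psi^s(s_*+\cdot)$ with $S(0)=(x_*,0)$, and each $y_*\in\cY$ determines a germ $U=\psi^u(t_*+\cdot)$ with $U(0)=(0,y_*)$. For such a pair, the number $c_Uc_Se^{F_n}$ in Lemma \ref{lem:discs} is a non-zero value of $\theta$, so it has modulus $1$. As $F_n\to0$, we get $\operatorname{Re}F_n=0$.

\medskip\noindent
\textbf{Step 1.} \emph{We can choose $P$ so that $F_n=o(|\mu/\lambda|^n)$ for all $(x_*,y_*)\in\cX\times\cY$.}

Start with any $P$. If $\theta$ takes finitely many values, then $F_n=0$ for large $n$, and we are done. Otherwise, there is a transverse homoclinic point $Q$ such that $\theta_0=\theta(Q)$ satisfies $\theta_0^k\neq1$ for $1\le k\le2M$. Let $n\to\infty$ along a sequence for which $(\lambda/|\lambda|)^n$ and $(\mu/|\mu|)^n$ both tend to $1$. For the points $P_n$ of Lemma \ref{lem:shadow}, we have $\lambda_n/|\lambda_n|\to\theta_0$ and $\mu_n/|\mu_n|\to\theta_0^{-1}$. So $\lambda_n^{-i}\mu_n^j$, divided by its modulus, tends to $\theta_0^{-(i+j)}$. Replace $(f,P)$ by $(f^n,P_n)$ for one large $n$ in the sequence. Since $|\lambda_n|=|\lambda|^n$ and $|\mu_n|=|\mu|^n$, the same $M$ satisfies \eqref{eq:M}. By the choice of $\theta_0$, the set
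$$
\Sigma=\{\lambda^{-i}\mu^j:\ i,j\geq0,\ 0<i+j<M\}
$$
is now disjoint from its complex conjugate.

By \eqref{eq:F0}, $F_n=\sum c_\sigma(n)\sigma^n+o(|\mu/\lambda|^n)$, where $\sigma$ runs over the elements of $\Sigma$ with $|\sigma|\geq|\mu/\lambda|$ and the $c_\sigma$ are polynomials. Thus
$$
\sum c_\sigma(n)\sigma^n+\sum\overline{c_\sigma(n)}\,\overline\sigma^{\,n}=o(|\mu/\lambda|^n),
$$
and the numbers $\sigma,\overline\sigma$ occurring here are all distinct. If some $c_\sigma$ were non-zero, a suitable polynomial in the shift $n\mapsto n+1$ would turn the left-hand side into $\sigma^n$, which is not $o(|\mu/\lambda|^n)$. So every $c_\sigma$ vanishes.

\medskip\noindent
\textbf{Step 2.} \emph{Either $v_1$ is a polynomial function on $\cX$, or $u_1$ is a polynomial function on $\cY$.}

Fix $y_*\in\cY$. By Step 1 and \eqref{eq:F1}, the function $\beta_1$ on $\cX$ is the pointwise limit of the polynomials $-\Pi_n^U/(\mu^ny_*)$, which have degree at most $D$. So it is itself such a polynomial. By \eqref{eq:F2}, the same holds for $\alpha_1$ on $\cY$.

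Suppose that neither $v_1$ nor $u_1$ is a polynomial. By Lagrange interpolation, there are finitely supported complex measures $\ell$ on $\cX$ and $\ell'$ on $\cY$ which annihilate the polynomials of degree at most $D+1$ and satisfy $\ell(v_1)=\ell'(u_1)=1$. Integrate \eqref{eq:F3} against $\ell\otimes\ell'$. The terms $\Pi_n^U$ and $\beta_1x_*u_1$ are annihilated by $\ell$, and the terms $\widetilde\Pi_n^S$ and $\alpha_1y_*v_1$ by $\ell'$. We get $(\ell\otimes\ell')(F_n)=(\mu/\lambda)^n(-1+o(1))$, contrary to Step 1.

\medskip\noindent
\textbf{Step 3.} \emph{Conclusion.}

Suppose that $v_1$ is a polynomial. For $|t|<r$, let $N(t)$ be the multiple of the vector $v_1(t)\partial_x+\partial_y$ at $\psi^u(t)$ such that $\omega((\psi^u)'(t),N(t))=1$. For $t\in\cX$, this vector is tangent to $W^s(P)$. Hence \eqref{eq:N} holds for small $t\in\cX$, and so for all small $t$ by the identity theorem. We use \eqref{eq:N} to extend $N$ holomorphically to $\CC$. By invariance,
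$$
N(t)=(\psi^s)'(s)/\theta(Q)
$$
at every transverse homoclinic point $Q=\psi^u(t)=\psi^s(s)$. These points lie in the compact set $K^+\cap K^-$, the map $\psi^s$ is Brody, and $|\theta(Q)|=1$. So these values of $N$ are bounded, contrary to Lemma \ref{lem:noN}. If $u_1$ is a polynomial, the same argument applies to $f^{-1}$.
\end{proof}

\section{Proof of Theorem \ref{thm:exponents}}

We first pass from saddle points to the measure $m$, using Hopf's argument.

\begin{proposition}\label{prop:nonorm}
There is no measurable family of norms on the lines $E_P^u$, or on the lines $E_P^s$, which $Df$ multiplies by a constant factor $m$-almost everywhere.
\end{proposition}

\begin{proof}
Suppose that one such family exists. Define the other by
$$
|e^u|_*\,|e^s|_*=|\omega(e^u,e^s)|\quad\text{for }e^u\in E_P^u,\ e^s\in E_P^s.
$$
Then $Df$ multiplies $|\cdot|_*$ by a constant $\sigma$ on $E^u$ and by $|a|/\sigma$ on $E^s$.

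Write $|\cdot|_*=\ell(P)\|\cdot\|$ on $E_P^u$. By Lusin's theorem, $\ell$ and $P\mapsto\psi_P^u$ are continuous on a compact set $E$ with $m(E)>1/2$. Let $\Omega$ be an invariant set of full measure on which all the almost everywhere statements above hold, and whose backward orbits visit $E$ with frequency $m(E)$. Let $P$ and $Q=\psi_P^u(t)$ belong to $\Omega$, and put $P_n=f^{-n}(P)$ and $Q_n=f^{-n}(Q)$. We have $f^{-n}\circ\psi_P^u=\psi_{P_n}^u(c_n\,\cdot)$ with $c_n\to0$. Therefore
$$
\frac{|(\psi_P^u)'(t)|_*}{|(\psi_P^u)'(0)|_*}=\frac{\ell(Q_n)}{\ell(P_n)}\,\|(\psi_{P_n}^u)'(c_nt)\|.
$$
There are infinitely many $n$ with $P_n,Q_n\in E$, and along them the right-hand side tends to $1$. So $|(\psi_P^u)'|_*$ is constant on $(\psi_P^u)^{-1}(\Omega)$. After shrinking $\Omega$, the same holds for $\psi_P^s$.

By Proposition \ref{prop:measure}(3), we can choose discs $D^u$ and $D^s$ such that $f^n(D^u)\cap D^s\subset\Omega$ for all $n\geq0$. Let $P\in D^u\cap D^s$. There is then a constant $b>0$ such that
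\begin{equation}\label{eq:sigma}
\big|\omega\big((f^n\circ\psi_P^u)'(t),(\psi_P^s)'(s)\big)\big|=b\sigma^n
\end{equation}
whenever $\psi_P^u(t)\in D^u$ and $f^n(\psi_P^u(t))=\psi_P^s(s)\in D^s$.

Let $Q$ be any saddle point, with period $k$ and unstable eigenvalue $\lambda$. By Proposition \ref{prop:transverse} and the comment after it, $D^u$ meets $W^s(Q)$ transversally and $D^s$ meets $W^u(Q)$ transversally. For a fixed large $j$, Lemma \ref{lem:discs} applies to $f^k$ at $Q$, with $U$ and $S$ the corresponding germs of $f^{kj}\circ\psi_P^u$ and $f^{-kj}\circ\psi_P^s$. Comparing its first assertion with \eqref{eq:sigma}, we find $|\lambda|=\sigma^k$. So every saddle point has exponent $\log\sigma$, contrary to Proposition \ref{prop:two}.
\end{proof}

Next we need Katok's closing lemma with a bounded error in the logarithm of the multiplier.

\begin{lemma}\label{lem:closing}
There are a set $E$ with $m(E)>0$ and constants $C,n_0$ with the following property. If $P,f^n(P)\in E$ and $n\geq n_0$, then some saddle point $Q$ satisfies
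$$
\big|\,n\chi(Q)-\log\|Df^n|_{E_P^u}\|\,\big|\le C.
$$
\end{lemma}

\begin{proof}
Fix a small $\epsilon>0$. We use the graph transform in Lyapunov charts (\cite{Katok}; see \cite{BLS2} for the holomorphic setting). It provides a compact set $E$ of positive measure, numbers $\rho,n_0>0$, and complex affine charts centered at the points $P\in E$, continuous in $P$ and with axes $E_P^u,E_P^s$, such that the following holds. If $P,f^n(P)\in E$ and $n\geq n_0$, then in the charts at these two points
$$
f^n(A(X,Y),Y)=(X,B(X,Y))\quad\text{for }(X,Y)\in\Delta_\rho^2,
$$
where $A$ and $B$ are holomorphic, vanish at the origin, and have partial derivatives bounded by $\epsilon$.

Replace $E$ by a subset of positive measure and very small diameter. The change of coordinates $\Phi$ from the second chart to the first is then as close to the identity as we wish. By the contraction principle, $\Phi(X,B)=(A,Y)$ has a solution in $\Delta_{\rho/2}^2$, which gives a fixed point $Q$ of $f^n$. By \eqref{eq:differential}, its eigenvalues are $(1+O(\epsilon))/A_X$ and $(1+O(\epsilon))B_Y$, evaluated at this solution. So $Q$ is a saddle point. Also, $\|Df^n|_{E_P^u}\|$ is comparable to $1/|A_X(0,0)|$.

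It remains to compare the values of $A_X$ on $\Delta_{\rho/2}^2$. As $f^n$ is bijective, the functions $A(\cdot,Y)$ and $B(X,\cdot)$ are univalent. The quotient $B_Y/A_X$ is the Jacobian of $f^n$ in affine charts, so it is constant. Hence
$$
\frac{A_X(X,Y)}{A_X(0,0)}=\frac{A_X(X,Y)}{A_X(0,Y)}\cdot\frac{B_Y(0,Y)}{B_Y(0,0)}.
$$
By Koebe's distortion theorem, the moduli of both factors lie between two absolute positive constants.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exponents}]
Suppose that $\chi(Q)\le\chi(m)$ for every saddle point $Q$. The function $\varphi(P)=\log\|Df|_{E_P^u}\|-\chi(m)$ is bounded and has integral $0$. Let $f_E$ be the first return map to the set $E$ of Lemma \ref{lem:closing}, and let $\varphi_E$ be the sum of $\varphi$ along the orbit until the first return. Then $\varphi_E$ is integrable on $E$ with integral $0$. By Lemma \ref{lem:closing}, the non-negative function
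$$
h=\sup_{k\geq0}\ \sum_{0\le j<k}\varphi_E\circ f_E^j
$$
is bounded. It satisfies $h\geq\varphi_E+h\circ f_E$, and integration shows that equality holds almost everywhere. So $h$ extends along orbits to a measurable function with $h=\varphi+h\circ f$ almost everywhere. Then $Df$ multiplies the norms $e^h\|\cdot\|$ on $E^u$ by $e^{\chi(m)}$, contrary to Proposition \ref{prop:nonorm}.

If $\chi(Q)\geq\chi(m)$ for every saddle point $Q$, we apply the same argument to $-\varphi$ and use the norms $e^{-h}\|\cdot\|$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The first sentence of the theorem follows from (1) and (3).

\begin{proof}[Proof of (1)]
For almost every $P$, put $b(P)=\sup_t\|(\psi_P^s)'(t)\|_{FS}$. If a Brody curve in $K^+$ passes through $P$, then $b(P)<\infty$ by Lemmas \ref{lem:type} and \ref{lem:composition}. The set $\{b<\infty\}$ is measurable, and it is invariant by Lemma \ref{lem:criterion}. Suppose that it has positive measure. By ergodicity, it has full measure.

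Define a norm on $E_P^s$ by $|(\psi_P^s)'(0)|_*=b(P)$. The maps $f\circ\psi_P^s$ and $\psi_{f(P)}^s$ differ by a linear change of parameter. So $Df(P)$ multiplies this norm by
$$
\frac{\sup_t\|(f\circ\psi_P^s)'(t)\|_{FS}}{\sup_t\|(\psi_P^s)'(t)\|_{FS}}.
$$
This ratio is unchanged by affine changes of parameter, so it depends only on the curve $W^s(P)$. By Proposition \ref{prop:measure}(2), it is constant almost everywhere. This contradicts Proposition \ref{prop:nonorm}.
\end{proof}

\begin{proof}[Proof of (2)]
Let $\psi^s:\CC\to J^+$ parametrize the stable manifold of a saddle point. If it is Brody, its image is an injective Brody curve. If not, Lemmas \ref{lem:rescale} and \ref{lem:infinity}(1) give a Brody map into $J^+$ which is a limit of the injective maps $\psi^s(t_k+r_kt)$. Its image is an injective Brody curve by Lemma \ref{lem:injective}.

Dinh and Sibony (\cite{DS}) proved that the Nevanlinna currents of any non-constant holomorphic map $\CC\to K^+$ converge to $T^+$. The support of $T^+$ is $J^+$, so our curve is dense in $J^+$.
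\end{proof}

\begin{proof}[Proof of (3)]
We use the field $V$ of Lemma \ref{lem:flow}. If $\|V\|_{FS}$ were unbounded on $\cL_c$, Lemma \ref{lem:rescale} would give a non-constant limit $\zeta=\lim\gamma_{P_k}(t_k+r_kt)$ with values in $\cL_c$. But then
$$
\zeta'(t)=\lim r_kV(\gamma_{P_k}(t_k+r_kt))=0.
$$
So $\|V\|_{FS}$ is bounded on $\cL_c$. Thus the maps $\gamma_P$, $P\in\cL_c$, are injective Brody maps and form a normal family. As $P\to I_+$, all their limits are constant by Lemma \ref{lem:infinity}(1). Hence $\|V(P)\|_{FS}\to0$.

Finally, let $\zeta:\CC\to\cL_c$ be a Brody map and $P=\zeta(0)$. Since $\partial g^+(\zeta')=0$, the image of $\zeta$ lies in the leaf through $P$. By Lemma \ref{lem:composition}(1), $\zeta=\gamma_P\circ h$ with $h$ entire and $h(0)=0$. The leaf is dense in $\cL_c$ (Theorem \ref{thm:Ahn1}), while each set $\gamma_P(\overline\Delta_R)$ is nowhere dense in $\cL_c$. So there are $t_k\to\infty$ with $\gamma_P(t_k)\to P$, and then $\gamma_P'(t_k)\to V(P)\neq0$. By Lemma \ref{lem:composition}(2), $h(t)=bt$ for some $b\in\CC^*$.
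\end{proof}

\end{document}
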